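\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\calo{\mathcal O}
\newcommand\call{\mathcal L}
\newcommand\alphahat{\widehat\alpha}
\newcommand\virdim{\dim_{\mathrm{vir}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title{Infinitely many unexpected surfaces singular on seven or more lines in $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider special linear systems of surfaces in $\P^3$, with assigned multiplicities along general lines, which consist of one reduced and irreducible surface. Dumnicki, Harbourne, Ro\'e, Szemberg and Tutaj-Gasi\'nska found four such systems and expected that there are no others. We prove that this is true for at most six lines and false for every larger number: for each $s\geq7$ there are infinitely many such surfaces singular along all $s$ lines. For seven lines we classify those whose multiplicities add up to at most $3/2$ times the degree.

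We also show that the Waldschmidt constant of seven general lines has the predicted value $21/5$.
\end{abstract}

\subjclass[2020]{14C20, 14E05}
\maketitle

\section{Introduction}

General lines in $\P^3$ impose independent conditions on forms of any degree, by a theorem of Hartshorne and Hirschowitz \cite{HH}. This fails for multiple lines, and one would like to know which linear systems are then larger than expected. Following \cite{CHMN}, their members are called unexpected. Many examples are sums of simpler systems, so the basic case is that of a system made up of a single irreducible surface.

Dumnicki, Harbourne, Ro\'e, Szemberg and Tutaj-Gasi\'nska \cite[Theorem 3.3]{DHRST} found four special systems of this kind. In the notation of the next section, they are
\[
\begin{array}{ll}
\text{A)}\ \ \call_{10}(3^{\times4},1^{\times5}),\qquad &\text{B)}\ \ \call_{12}(4,3^{\times5}),\\[2pt]
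\text{C)}\ \ \call_{12}(3^{\times6},2), &\text{D)}\ \ \call_{20}(6^{\times5},1).
\end{array}
\]
They expected this list to be complete. They also computed the Waldschmidt constant of six general lines and predicted the value $21/5$ for seven. The best lower bound for seven lines that we know of is $3.837$, from \cite{DFST}. In related work, Dumitrescu, Postinghel and Urbinati \cite{DPU} determined the effective cone of the blowup of $\P^3$ along at most five general lines.

In this note we settle both expectations. The list is complete for $s$ lines exactly when $s\leq6$, and for each $s\geq7$ it misses infinitely many systems. One of them, $\call_{10}(6,2^{\times3},1^{\times3})$, has degree only $10$. As in \cite{DHRST}, the tools are Cremona transformations and the chordal variety of a rational normal quartic. Our main result is Theorem \ref{thm:main}, and the Waldschmidt constant is given in Corollary \ref{cor:wald}.

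\section{Notation and basic properties}\label{sec:notation}

We work over $\C$. Let $\call=\call_d(m_1,\dots,m_s)$ be the space of forms of degree $d$ vanishing to order at least $m_i\geq0$ along general lines $l_1,\dots,l_s$. The open set of configurations meant by ``general'' may depend on the system. We write $m^{\times r}$ for $r$ copies of $m$, and $|m|=\sum m_i$. Dimensions are affine, and the \emph{virtual dimension} is
\[
\virdim(\call)=\binom{d+3}3-\frac16\sum_{i=1}^s m_i(m_i+1)(3d+5-2m_i).
\]
The system is \emph{special} if $\dim\call>\max\{\virdim(\call),0\}$. We call it \emph{prime} if $\dim\call=1$ and its only member is reduced and irreducible.

Let $X$ be the blowup of $\P^3$ along $s$ pairwise disjoint lines, with exceptional divisors $E_i$, and let $H$ be the pullback of a plane. We write $(d;m)=(d;m_1,\dots,m_s)$ for the class $dH-\sum m_iE_i$. The dimension and the virtual dimension of $\call$ are $h^0$ and $\chi$ of this class. The canonical class is $K=-(4;1^{\times s})$. From $H^3=1$, $HE_i^2=-1$ and $E_i^3=-2$ one gets
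\begin{multline}\label{eq:triple}
(d;m)(d';m')(d'';m'')\\
=dd'd''-\sum_i\bigl(dm_i'm_i''+d'm_im_i''+d''m_im_i'-2m_im_i'm_i''\bigr).
\end{multline}
In particular $K^2\cdot(d;m)=(16-s)d-6|m|$.

A prime divisor $S\subset X$ is \emph{rigid} if $h^0(X,S)=1$. A class is \emph{rigid} if, for general lines, it is the class of a rigid prime divisor. A standard differentiation argument identifies the prime systems with the rigid classes other than the $E_i$.

\begin{lemma}\label{lem:exact}
If $\dim\call=1$, then the member of $\call$ has multiplicity exactly $m_i$ along $l_i$.
\end{lemma}

\begin{proof}
Suppose that the multiplicity along $l_i$ is larger. Move $l_i$, keeping the other lines fixed, and choose a generator $G$ of $\call$ depending holomorphically on $l_i$. Every first derivative of $G$ with respect to the parameters still lies in $\call$, so it is a multiple of $G$. Then the surface $G=0$ does not depend on $l_i$ and yet contains it, which is absurd.
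\end{proof}

The planes through $l_i$ give a smooth morphism $f_i:X\to\P^1$ with fibre class $F_i=H-E_i$. Take $i=1$ and coordinates in which $l_1=\{x_0=x_1=0\}$. Each other line has equations $x_2=a_j(x_0,x_1)$, $x_3=b_j(x_0,x_1)$ with linear forms $a_j,b_j$. The fibre $X_t$ of $f_1$ is the blowup of a plane in the $s-1$ distinct points
\begin{equation}\label{eq:points}
p_j(t)=(1:a_j(t):b_j(t)),\qquad j=2,\dots,s.
\end{equation}
In the usual basis of $\Pic X_t$, the class $(d;m)$ restricts to $(d-m_1)h-\sum_{j\geq2}m_je_j$. All fibres are irreducible, so the generic fibre has Picard group $\Pic X/\Z F_1$.

For fixed $t$, evaluation of the $a_j,b_j$ at $t$ is a surjective linear map. Hence, for general lines, the points \eqref{eq:points} are general when $t$ is general, and a given condition of codimension two holds for no $t$. In particular no fibre has four collinear points, seven points on a conic, or two disjoint collinear triples. Thus for $s\leq9$ the general fibre is a del Pezzo surface of degree $10-s$, and every fibre is a weak del Pezzo surface. We refer to \cite[Chapter 8]{Dol} for these surfaces and their anticanonical models.

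\section{Reasons for speciality}

For base points in $\P^3$, multiple lines in the base locus are a well known source of speciality \cite{LU}. Here that role is played by the transversals to four base lines.

\begin{lemma}\label{lem:special}
Let the lines be general and let $S\subset X$ be a prime divisor of class $(d;m)$ with $d>0$. Assume that
\begin{itemize}
\item[(i)] $H^1(X_t,S|_{X_t})=0$ for general $t$;
\item[(ii)] $m_1+m_i+m_j+m_k\geq d+2$ for some distinct $i,j,k\geq2$.
\end{itemize}
Then $\call_d(m_1,\dots,m_s)$ is special. If $s\leq9$, condition \textup{(i)} always holds.
\end{lemma}

\begin{proof}
Since $d\geq m_1$, Serre duality gives $H^2(X_t,S|_{X_t})=0$ for all $t$. So $R^2f_{1*}\calo(S)=0$, and $\mathcal R=R^1f_{1*}\calo(S)$ commutes with base change. By (i), $\mathcal R$ is a torsion sheaf.

The determinant of $p_i(t),p_j(t),p_k(t)$ is a quadratic form in $t$, so these points are collinear for some $t$. Let $C\subset X_t$ be the strict transform of their line. By (ii) we have $S\cdot C\leq-2$, so $H^1(C,S|_C)\neq0$. Serre duality gives $H^2(X_t,S|_{X_t}-C)=0$. Hence $H^1(X_t,S|_{X_t})\neq0$, and $\mathcal R\neq0$. By the Leray spectral sequence, $h^1(X,S)>0$ and $h^2(X,S)=h^3(X,S)=0$. Therefore $h^0(X,S)>\chi(X,S)$.

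Let $s\leq9$. A $(-1)$-curve on the geometric generic fibre is the only curve in its class, so it is defined over $\C(t)$. The restriction of $S$ to the generic fibre is irreducible or zero. Thus it is either a $(-1)$-curve or nef. On a del Pezzo surface $H^1$ vanishes in both cases.
\end{proof}

\begin{example}[Surfaces swept out by $(-1)$-curves]\label{ex:sweep}
Let $eh-\sum_{j\geq2}m_je_j$, with $e>0$, be the class of a $(-1)$-curve on the blowup of the plane in $s-1$ general points. The closure $S$ of this curve in the generic fibre of $f_1$ is a rational surface of class $(d;d-e,m_2,\dots,m_s)$ for some $d$. Every member of $|S|$ contains the same curve in the generic fibre, so $S$ is rigid. If $m_2+m_3+m_4\geq e+2$, then Lemma \ref{lem:special} shows that its system is special.

The surface $S$ is not the quadric through $l_2,l_3,l_4$. Intersecting it with a general transversal to these three lines gives $d\geq m_2+m_3+m_4$. So its multiplicity along $l_1$ satisfies
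\begin{equation}\label{eq:m1}
m_1=d-e\geq m_2+m_3+m_4-e.
\end{equation}
\end{example}

This gives infinitely many surfaces only for $s\geq10$. For seven lines we use the involution
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma(d;m_1,\dots,m_7)=(d+8k;\,m_1+6k,\,m_2+k,\dots,m_7+k),\\
\text{where } k=2d-m_1-|m|.
\end{gathered}
\end{equation}
Let $W$ be the group generated by $\sigma$ and the permutations of $m_1,\dots,m_7$.

\begin{theorem}\label{thm:main}
The following statements hold for systems $\call_d(m_1,\dots,m_s)$, up to the order of the multiplicities.
\begin{itemize}
\item[a)] For $s\leq6$, the only prime special systems are $\call_{12}(4,3^{\times5})$ and $\call_{20}(6^{\times5},1)$.
\item[b)] For every $s\geq7$ and every $N$ there is a prime special system with $m_1,\dots,m_s\geq N$. Its member can be chosen rational. For $s=7$ it can also be chosen of general type.
\item[c)] For $s=7$, the prime special systems with $2|m|\leq3d$ are exactly the classes of degree $d>8$ in the $W$-orbits of $(0;-1,0^{\times6})$ and $(2;1^{\times3},0^{\times4})$.
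\item[d)] For $s=7$, every nonempty system satisfies $3|m|\leq5d$. The only prime system with $3|m|=5d$ is $\call_{12}(3^{\times6},2)$.
\end{itemize}
\end{theorem}

Parts a), b) and c) are proved in subsection \ref{sec:first}, and part d) in section \ref{sec:duodecic}.

\begin{remark}
Three small prime special systems given by the proof are
\[
\call_{10}(6,2^{\times3},1^{\times3}),\qquad \call_{16}(11,2^{\times6}),\qquad \call_{20}(9,4^{\times5},3).
\]
Their virtual dimensions are $-1$, $-7$ and $-2$. They are the images under $\sigma$ of a quadric, of $E_1$ and of the system C). We do not obtain a classification for $s=7$ in the range $\frac32d<|m|<\frac53d$, nor for $s\geq8$.
\end{remark}

\section{Cremona transformations of $\P^3$}

A \emph{pseudo-isomorphism} is a birational map which is an isomorphism in codimension one. It preserves $h^0$ of divisor classes and maps each prime divisor birationally onto a prime divisor. Hence it preserves rigidity.

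\subsection{Todd transformation}
Let $X$ be the blowup along six general lines. We use the following result of Todd \cite{Todd}; see \cite[\S4.2]{DHRST}. The system $\call_{19}(5^{\times6})$ defines a Cremona transformation, which lifts to a pseudo-isomorphism from $X$ to the blowup $X'$ of $\P^3$ along six other disjoint lines. Both this map and its inverse act on classes by
\begin{equation}\label{eq:todd}
d'=19d-12|m|,\qquad m_i'=5d-3|m|-m_i.
\end{equation}
Observe that $3d'-2|m'|=-(3d-2|m|)$.

\subsection{A transformation of degree 17}
For seven lines, we apply Coble's association of point sets \cite{Cob}, also called the Gale transform, in all planes through $l_1$ at once. Two ordered sextuples in $\P^2$ are \emph{associated} if they are given by the columns of $3\times6$ matrices $A,A'$ of rank $3$ with $AA'^{\,T}=0$. We need the following classical fact \cite[Chapter VII]{DO}. Blow up six points $p_j$ in general position and contract, for each $j$, the conic through the five points other than $p_j$. The six resulting points of $\P^2$ are associated to the $p_j$.

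\begin{proposition}\label{pro:sigma}
For seven general lines there is a pseudo-isomorphism from $X$ to the blowup $X'$ along another set of seven general lines, which acts on classes by $\sigma$. Consequently $W$ preserves the set of rigid classes.
\end{proposition}

\begin{proof}
Consider $3\times6$ matrices $A(t)$ whose first row is constant and whose other entries are linear forms in $t=(t_0,t_1)$. Let $V$ be the set of those for which
\[
A:\calo_{\P^1}^{6}\longrightarrow\calo_{\P^1}\oplus\calo_{\P^1}(1)^{2}
\]
is surjective with kernel $\calo\oplus\calo(-1)^2$. The kernel of a surjective $A$ has degree $-2$ and no summand of positive degree. So it has the required form exactly when the map $\C^6\to\C^5$ on global sections has rank $5$. Hence $V$ is open and dense.

Let $I$ be the set of pairs $(A,A')\in V\times V$ with $AA'^{\,T}=0$. For a given $A$, the possible $A'^{\,T}$ are the isomorphisms $\calo\oplus\calo(-1)^2\to\ker A$; dualizing shows that every such $A'$ lies in $V$. Thus $I$ is a principal bundle over $V$ with connected group, so it is irreducible. By symmetry both projections $I\to V$ are onto. Hence both matrices in a general pair are general. Dividing each column by its first entry, we obtain from \eqref{eq:points} two general configurations of seven lines. Let $X$ and $X'$ be their blowups.

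By the classical fact, the geometric generic fibres of $X$ and $X'$ over $\P^1$ are isomorphic, by an isomorphism acting on classes as the reflection in $2h-\sum e_j$. This isomorphism is unique, so it is defined over $\C(t)$. It gives a birational map $\psi:X\dashrightarrow X'$ over $\P^1$.

Let $\overline X$ and $\overline X{}'$ be the relative anticanonical models. They are families of cubic surfaces in $\P^3$-bundles over $\P^1$, obtained by contracting the finitely many $(-2)$-curves in the fibres. These curves come from lines through three points or conics through six. Two of them could meet only if two disjoint triples were collinear, which was excluded in section \ref{sec:notation}. So all the cubics have at worst ordinary double points. Such cubics are stable, and $\mathrm{PGL}_4$ acts properly on the stable locus \cite[\S4.2 and Corollary 2.5]{MFK}. On the generic fibres $\psi$ is a projective transformation. By the valuative criterion of properness, it extends to an isomorphism $\overline X\to\overline X{}'$. Therefore $\psi$ is a pseudo-isomorphism.

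Both canonical classes are pulled back from $\overline X\cong\overline X{}'$, so $\psi$ preserves the number $K^2\cdot D$ for every class $D$. So does $\sigma$, because $K^2\cdot(8;6,1^{\times6})=0$. The classes $\psi_*D$ and $\sigma D$ agree on the generic fibre, so they differ by a multiple of $F_1$. Since $K^2\cdot F_1=3$, they are equal.
\end{proof}

On $\P^3$ this transformation is given by $\sigma H=(17;12,2^{\times6})$. For $D=(d;m)$ put $k_i(D)=2d-m_i-|m|$. Let $\sigma_i\in W$ be defined as in \eqref{eq:sigma}, with $l_i$ in the role of $l_1$. Then $\sigma_i$ preserves $3d-2|m|$, and
\begin{equation}\label{eq:k}
k_i(\sigma_iD)=-k_i(D),\qquad k_j(\sigma_iD)=k_j(D)+3k_i(D)\quad\text{for }j\neq i.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $S_0$ be a rigid class with $k_i(S_0)\geq0$ for all $i$. Let $S_{n+1}=\sigma_{i_n}S_n$, where $k_{i_0}(S_0)>0$ and $i_{n+1}\neq i_n$. Then each step increases the degree and all seven multiplicities, and $S_n$ is a prime special system for every $n\geq2$.
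\end{lemma}

\begin{proof}
Put $\kappa_n=k_{i_n}(S_n)$. We show by induction that $k_j(S_{n+1})\geq2\kappa_n>0$ for all $j\neq i_n$. For $n=0$, formula \eqref{eq:k} even gives $k_j(S_1)\geq3\kappa_0$. For $n\geq1$, the induction hypothesis gives $\kappa_n\geq2\kappa_{n-1}$ and $k_j(S_n)\geq-\kappa_{n-1}$ for all $j$. The claim then follows from \eqref{eq:k}.

As $\kappa_n>0$, the degree and the multiplicities increase. For $n\geq1$ we have $k_{i_n}(S_{n+1})=-\kappa_n\leq-3$. Splitting the indices other than $i$ into two triples writes $k_i$ as a sum of two numbers of the form $d-m_i-m_a-m_b-m_c$. For $S_{n+1}$ and $i=i_n$, one of them is at most $-2$. So Lemma \ref{lem:special} applies.
\end{proof}

\subsection{Geiser and Bertini transformations}
Let $s\in\{8,9\}$ and $\varepsilon=2/(10-s)$. For $D=(d;m)$ put
\[
g_i(D)=-K\cdot F_i\cdot D=3d-2m_i-|m|.
\]

\begin{proposition}\label{pro:gamma}
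For $s\in\{8,9\}$ general lines, $X$ has a pseudo-automorphism $\gamma$ which preserves $K^2\cdot D$ and acts on classes by
\[
\gamma D=-D-\varepsilon g_1(D)K+\nu(D)F_1,
\]
where $\nu(D)=K^2\cdot D+8g_1(D)$ for $s=8$, and $\nu(D)=2K^2\cdot D+52g_1(D)$ for $s=9$.
\end{proposition}

\begin{proof}
All fibres of $f_1$ are weak del Pezzo surfaces, and the map to the relative anticanonical model $\overline X$ contracts only finitely many curves. Locally over $\P^1$, the model $\overline X$ is a family of hypersurfaces $w^2=q(x,y,z)$ in $\P(1,1,1,2)$ or in $\P(1,1,2,3)$. The involution $w\mapsto-w$ is regular on $\overline X$. It induces a pseudo-automorphism $\gamma$ of $X$ which preserves $K^2\cdot D$.

On the generic fibre, $\gamma$ is the Geiser or the Bertini involution. It fixes $K$ and acts as $-1$ on $K^\perp$. This gives the formula for some integer $\nu(D)$. Intersecting with $K^2$ yields
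\[
2K^2\cdot D=\varepsilon g_1(D)(64-10s)+(10-s)\nu(D),
\]
which determines $\nu(D)$.
\end{proof}

\subsection{Unions of planes and quadrics}
The next lemma is the basis of both classifications. For five lines, its inequalities occur in the description of the effective cone in \cite{DPU}.

\begin{lemma}\label{lem:quadrics}
Let the lines be pairwise disjoint and let $S\subset X$ be a rigid prime divisor of class $(d;m)$ with $d>0$. If $2|m|\leq3d$ and $m_i+|m|\leq2d$ for all $i$, then $S$ is a quadric through exactly three of the lines.
\end{lemma}

\begin{proof}
Suppose that integers $0\leq n_i\leq n$ have sum at most $rn$. Then there are $n$ sets of at most $r$ indices such that each $i$ lies in exactly $n_i$ of them. To see this, write $n_1$ ones, then $n_2$ twos, and so on, row by row into an $r\times n$ array, and take the columns. Recall also that any three lines lie on a quadric.

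Let $m_1$ be the largest multiplicity. Suppose first that $m_1\leq d/2$, and put $n=\lfloor d/2\rfloor$. If $d$ is odd, take a plane through $l_1$ and lower $m_1$ by one, unless it is zero. The remaining multiplicities are at most $n$ and have sum at most $3n$. So they are achieved by a union of $n$ quadrics.

Suppose next that $m_1>d/2$, and put $e=d-m_1$. Restriction to a general plane through $l_1$ shows that $m_j\leq e$ for $j\geq2$. By assumption $\sum_{j\geq2}m_j\leq2e$. So all multiplicities are achieved by $e$ quadrics through $l_1$ together with $d-2e$ planes through $l_1$.

In both cases the system contains a union of planes and quadrics. Since $S$ is rigid and prime, it is a plane or an irreducible quadric. A plane moves, and so does a quadric containing at most two of the lines. Finally, for $d=2$ we have $|m|\leq3$.
\end{proof}

\subsection{First part of the proof of the main theorem}\label{sec:first}

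\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Adding lines of multiplicity zero, we may assume $s=6$. Let $X\dashrightarrow X'$ be the Todd transformation. By \cite[Theorem 3.3 D) and its proof]{DHRST}, the systems $\call_8(6,1^{\times5})$ and $\call_{20}(1,6^{\times5})$ have dimension $1$. By \eqref{eq:todd}, this says that $(8;6,1^{\times5})$ and its permutations have $h^0=1$ on both $X$ and $X'$. Moreover, on neither side do four of the lines lie on a quadric, since \eqref{eq:todd} takes $(2;1^{\times4},0,0)$ to a class of degree $-10$. So on both sides no three of the five points \eqref{eq:points} are collinear for general $t$, and the conic through them is irreducible.

Let $S$ be a rigid prime divisor. Passing to $X'$ if necessary, we may assume $2|m|\leq3d$. Suppose that $m_i+|m|>2d$ for some $i$, say $i=1$. Then $S$ has negative intersection with these conics, so it is the surface they sweep out. It is therefore a component of the member of $(8;6,1^{\times5})$, and the rest of that member consists of fibres of $f_1$. Since $h^0=1$, there are no such fibres, and $S$ has class $(8;6,1^{\times5})$. If there is no such $i$, then $S$ is an exceptional divisor or a quadric, by Lemma \ref{lem:quadrics}.

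Returning to $X$ by \eqref{eq:todd}, we find that up to permutation the rigid classes of positive degree are
\[
(2;1^{\times3},0^{\times3}),\quad(8;6,1^{\times5}),\quad(12;4,3^{\times5}),\quad(20;1,6^{\times5}).
\]
Their virtual dimensions are $1$, $1$, $-5$ and $-105$. Lemma \ref{lem:exact} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
\emph{Seven lines.} Apply Lemma \ref{lem:growth} to $S_0=E_1$ and to $S_0=(12;3^{\times6},2)$. In both cases every $k_i(S_0)$ is $1$ or $2$. The first surface is rational. The second is rigid and of general type by \cite[Theorem 3.3 and Corollary 5.4]{DHRST}.

\emph{Eight or nine lines.} Let $S_0=E_2$, and obtain $S_{n+1}$ from $\gamma S_n$ by exchanging the first two multiplicities. By Proposition \ref{pro:gamma},
\[
S_n=(d_n;a_n,b_n,c_n^{\times(s-2)})
\]
is the class of a rigid rational surface, and $K^2\cdot S_n=6$. Since $S_n$ is a prime divisor, $c_n\geq0$.

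Put $x_n=g_1(S_n)$ and $x_{-1}=3$. Then $x_0=1$, and $g_2(S_n)=x_{n-1}$ because $\gamma$ preserves $g_1$. Using $g_2(-K)=10-s$ and $g_2(F_1)=2$, we get
\[
x_{n+1}=g_2(\gamma S_n)=-x_{n-1}+2x_n+2\nu(S_n).
\]
This is at least $18x_n-x_{n-1}$ when $x_n>0$. By induction $x_{n+1}\geq2x_n$ for $n\geq0$. Next, $c_{n+1}=\varepsilon x_n-c_n$, so $c_{n+1}\geq\varepsilon(x_n-x_{n-1})$ for $n\geq1$. Hence $c_n\to\infty$.

For distinct $i,j,k\geq2$, the function $d-m_1-m_i-m_j-m_k$ vanishes on $K$ and on $F_1$, so $\gamma$ changes its sign. It follows that $d_n-a_n-b_n-2c_n=(-1)^n$. Substituting this in $g_1$ and $g_2$ gives
\[
2b_n=x_n+(s-8)c_n-3(-1)^n,\qquad 2a_n=x_{n-1}+(s-8)c_n-3(-1)^n.
\]
Thus $a_n$, $b_n$ and $b_n-a_n$ tend to infinity. Finally put $y_n=d_n-b_n-3c_n$. The same change of sign gives $y_{n+1}=-(d_n-a_n-3c_n)$, so
\[
y_n+y_{n+1}=a_n-b_n\longrightarrow-\infty.
\]
Hence $y_n\leq-2$ for infinitely many $n$. These $S_n$ are special by Lemma \ref{lem:special}, applied to the planes through $l_2$.

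\emph{Ten or more lines.} We may assume $N\geq2$. By Example \ref{ex:sweep} and \eqref{eq:m1}, it is enough to prove the following for all $r\geq9$ and all $N$. On the blowup of the plane in $r$ general points there is a $(-1)$-curve whose $r$ multiplicities are at least $N$, and for which the sum of three multiplicities exceeds the degree by at least $N$.

For $r=9$, every class $C$ with $C^2=K\cdot C=-1$ is that of a $(-1)$-curve \cite{Nag}. For large $n$ we take degree $3n^2+n$ and multiplicities
\[
(n^2+n)^{\times3},\quad(n^2)^{\times5},\quad n^2-1.
\]
The sum of the first three exceeds the degree by $2n$.

To pass from $r$ to $r+1$, start with a curve which works for $3N$. Let $e\geq3N$ be its degree and $\mu,\mu'$ its two smallest multiplicities. The multiplicities add up to $3e-1$ and $r\geq9$, so $k=e-\mu-\mu'\geq e/3\geq N$. Apply the quadratic transformation based at these two points and a new general point. The new curve has degree $e+k$ and multiplicities $\mu+k$, $\mu'+k$, $k$ at the three base points. Their sum exceeds the degree by $k$, and the other multiplicities are unchanged.
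\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} c)]
The group $W$ preserves rigidity and the number $3d-2|m|$. So both orbits consist of rigid classes with $2|m|\leq3d$. Conversely, take a rigid class with $2|m|\leq3d$ and choose an element of least degree in its orbit. This element has $k_i\geq0$ for all $i$. By Lemma \ref{lem:quadrics} it is an exceptional divisor or a quadric through three lines.

It remains to decide which classes in these orbits are special. Each is obtained by a word in the $\sigma_i$ from an exceptional divisor or a quadric, and both of these have all $k_i\geq0$. A shortest such word satisfies the hypotheses of Lemma \ref{lem:growth}. Words of length one give
\[
(8;6,1^{\times5},0),\qquad(10;6,2^{\times3},1^{\times3}),\qquad(16;11,2^{\times6}),
\]
of virtual dimensions $1$, $-1$ and $-7$. Longer words give special systems of degree greater than $8$. The quadrics themselves are not special.
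\end{proof}

\section{The linear system $\call_{12}(3^{\times6},2)$}\label{sec:duodecic}

In this section $X$ is the blowup along seven general lines. Let $D_i\subset X$ be the divisor of type C) with multiplicity $2$ along $l_i$. In \cite[\S5]{DHRST} it is constructed from the chords of a rational normal quartic. That construction makes $D_i$ a double plane, and we use the covering involution to find an ample class on it.

\begin{proposition}\label{pro:ample}
Each $D_i$ is a prime divisor, and the restriction of $\Theta=(80;19^{\times7})$ to $D_i$ is ample.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $D=D_7$. Let $X_6$ be the blowup along the first six lines. Put $M=(4;1^{\times6})$, and let $B_1,\dots,B_6\subset X_6$ be the prime divisors of type B). We use the same letters for their pullbacks to $X$. By \cite[\S5]{DHRST} and \cite{Vaz}, the system $|M|$ defines a birational morphism $\varphi$ from $X_6$ onto a quartic $Y\subset\P^4$.

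\emph{Step 1: the quartic.} Since $\omega_{X_6}=\varphi^*\omega_Y$, the conductor of the normalization of $Y$ is trivial, so $Y$ is normal. For a prime divisor $S\subset X_6$ of class $(d;m)$, with Todd transform of degree $d'$, we have
\[
M^2\cdot S=10d-6|m|=\tfrac12(d+d').
\]
This number is positive and even. Hence $\varphi$ contracts no divisor and $Y$ contains no plane. In particular $\varphi$ is an isomorphism over the complement $Y^\circ$ of a finite set $\Sigma\subset Y$.

The lines in $Y$ do not cover $Y$, since a covering family of rational curves on $X_6$ has anticanonical degree at least $2$. As $Y$ contains no plane, its lines form a family of dimension at most $1$.

\emph{Step 2: the double plane.} For a general line $l=l_7$, the curve $C=\varphi(l)$ lies in $Y^\circ$. It is a rational normal quartic, because no quartic surface contains seven general lines \cite{HH}. For a subscheme $\xi\subset C$ of length $2$, let $\Lambda_\xi\subset\P^4$ be the line it spans. By Step 1, the subschemes of length $2$ of $Y^\circ$ whose span lies in $Y$ or meets $\Sigma$ form a family of dimension at most $3$. Since $\xi$ determines $l$, and $l$ has four parameters, no $\Lambda_\xi$ lies in $Y$ or meets $\Sigma$. Let $U$ be a dense open set of lines $l$ with all these properties.

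Identify $\P^4$ with the space of $3\times3$ Hankel matrices, so that $C$ is the locus of rank one. The chordal variety $T$ of $C$ is the determinantal cubic, and it is double along $C$. Its strict transform $\widetilde T\subset\Bl_C\P^4$ is the $\P^1$-bundle with fibres $\Lambda_\xi$ over $\operatorname{Sym}^2C=\P^2$. The bundle map sends a matrix to its kernel, and the exceptional divisor cuts out $\xi$ on $\Lambda_\xi$.

Since $T$ misses $\Sigma$, the intersection $\widetilde T\cap\Bl_CY$ is a divisor on $X$ of class $3M-2E_7$. So it is $D$. It cuts out on $\Lambda_\xi$ the residual scheme $\Lambda_\xi\cdot Y-\xi$, of length $2$. Thus $\rho:D\to\P^2$ is finite and flat of degree $2$. Let $\iota$ be the covering involution and $L=\rho^*\calo(1)$. The entries of the adjugate matrix generate the ideal of $C$, and on $T$ the adjugate is the square of the kernel vector. Therefore
\begin{equation}\label{eq:L}
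2L=(2M-E_7)|_D=(8;2^{\times6},1)|_D.
\end{equation}

\emph{Step 3: monodromy.} Let $Z$ be the total space of the surfaces $D$ over $U$. Its points are triples $(l,\xi,x)$ with $x\in\Lambda_\xi\cdot Y-\xi$. Let $\Omega$ be the variety of pairs $(\eta,x)$, where $\eta\subset Y^\circ$ has length $2$ and $x\in\eta$. This is the blowup of $Y^\circ\times Y^\circ$ along the diagonal. The map
\[
(l,\xi,x)\longmapsto(\Lambda_\xi\cdot Y-\xi,\ x)
\]
identifies $Z$ with an open subset of $\Omega$. Indeed, one recovers $\Lambda_\xi$ as the span of $\eta$, then $\xi$ as the residual scheme, and then $l$ as the span of $\varphi^{-1}(\xi)$ in $\P^3$.

The projection $(\eta,x)\mapsto x$ is smooth with irreducible fibres. Hence $Z$ is irreducible, and so is its subset defined by $x\in\varphi(B_j)$. For general $l$, the monodromy over $U$ therefore permutes the components of $D$ transitively, and likewise those of $D\cap B_j$. It acts trivially on $\Pic X$. So the components of $D$ have the same class and the same multiplicity. The class $(12;3^{\times6},2)$ is primitive, so $D$ is prime. In the same way, every component of the curve $D\cap B_j$ is numerically a positive multiple of $D\cdot B_j$ on $X$.

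\emph{Step 4: the ample class.} By \eqref{eq:triple} and \eqref{eq:L}, on $D$ we have
\[
L^2=2,\qquad L\cdot B_j=6,\qquad B_j^2=-6,\qquad B_i\cdot B_j=0\quad\text{for }i\neq j.
\]
Put $\Gamma=2L+\sum_jB_j|_D$. By \eqref{eq:L}, this is the restriction of a class on $X$. Since $L$ is ample, $\Gamma$ is positive on every irreducible curve that lies in no $B_j$. We have $\Gamma\cdot B_j=6$, so by Step 3 it is positive on every component of $D\cap B_j$ as well. Also $\Gamma^2=116>0$. By the Nakai--Moishezon criterion $\Gamma$ is ample, and hence so is $\iota^*\Gamma$.

The class $B_j|_D+\iota^*(B_j|_D)$ is pulled back from $\P^2$. Its intersection with $L$ is $12$, so it equals $6L$. Since $\sum_jB_j=(72;19^{\times6},0)$, we conclude that
\[
\iota^*\Gamma=38L-\sum_jB_j|_D=\bigl(19\,(8;2^{\times6},1)-(72;19^{\times6},0)\bigr)\big|_D=\Theta|_D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} d)]
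We have $D_1+\dots+D_7=4P$, where $P=(21;5^{\times7})$. For a class $G=(d;m)$, formula \eqref{eq:triple} gives
\[
G\cdot P\cdot\Theta=203\,(5d-3|m|),\qquad G\cdot P\cdot H=21d-5|m|.
\]
Each $D_i$ satisfies $5d=3|m|$. Let $G$ be any other prime divisor on $X$. The cycles $G\cdot D_i$ are effective, so Proposition \ref{pro:ample} gives $5d\geq3|m|$. If equality held, all these cycles would be zero. We would then also have $21d=5|m|$, forcing $d=|m|=0$. No prime divisor has such a class. Thus $5d>3|m|$ for every prime divisor other than the $D_i$, and both assertions follow.
\end{proof}

\section{Waldschmidt constants}

Let $I_s$ be the ideal of $s$ general lines in $\P^3$, and let $\alpha(I_s^{(m)})$ be the least $d$ for which $\call_d(m^{\times s})$ is nonempty. The \emph{Waldschmidt constant} of $I_s$ is
\[
\alphahat(I_s)=\inf_{m\geq1}\frac{\alpha(I_s^{(m)})}m.
\]

\begin{corollary}\label{cor:wald}
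For seven general lines in $\P^3$ we have $\alphahat(I_7)=21/5$.
\end{corollary}

\begin{proof}
If $\call_d(m^{\times7})$ is nonempty, then $21m\leq5d$ by Theorem \ref{thm:main} d). The surface $D_1+\dots+D_7$ has degree $84$ and multiplicity $20$ along each line, so this bound is attained.
\end{proof}

Together with \cite[Proposition B.2.1]{DHST} for $s\leq5$ and \cite[\S6]{DHRST} for $s=6$, this gives the following values.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$s$ & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
$\alphahat(I_s)$ & $1$ & $2$ & $2$ & $\frac83$ & $\frac{10}3$ & $\frac{72}{19}$ & $\frac{21}5$\\
\hline
\end{tabular}
\end{center}

\end{document}
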